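\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\Sk}{\mathscr S}
\newcommand{\Ck}{\mathscr C}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\Post}{\operatorname{Post}}

\begin{document}

\title{The complexity of counter-graph automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graph automatic group; counter language; word problem; complete square complex}
\subjclass[2020]{20F65; 20F10; 68Q45}

\begin{abstract}
Elder and Taback showed that quasigeodesic normal forms in a $k$-counter-graph automatic group can be computed in time $O(n^{2k+2})$. We lower this to $O(n^{k+1}\log^2 n)$, and show that an exponent below $k-5$ would give a general exponential speed-up of exhaustive search. We then determine what happens without the quasigeodesic hypothesis. With two counters, the finitely generated groups that occur are exactly those with solvable word problem. With one counter, or any number of blind counters, the word problem is in PSPACE, and it is PSPACE-complete for a finitely presented group that needs only one blind counter. The construction also gives an automatic group with P-complete word problem.
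\end{abstract}

\maketitle

\section{Introduction}

This article concerns the cost of computing in counter-graph automatic groups. Elder and Taback \cite{ET} defined these by allowing quasi-realtime automata with $k$ counters in the graph automatic structures of Kharlampovich, Khoussainov and Miasnikov \cite{KKM}. Their main theorem (\cite{ET}, Theorem 3.1) says that if the group is finitely generated and the normal form is quasigeodesic, then normal forms can be computed, and the word problem solved, in time $O(n^{2k+2})$. We ask what the right exponent is, and whether the word problem needs the quasigeodesic hypothesis.

Under the same hypotheses we obtain the bound $O(n^{k+1}\log^2n)$ (Theorem~\ref{thm:fast}). For one counter this replaces $n^4$ by $n^2\log^2n$, close to the quadratic bound for automatic groups. We also show that the exponent for computing normal forms cannot go below $k-5$ unless exhaustive search can be beaten for a broad class of problems in $\mathrm{NP}\cap\mathrm{coNP}$ (Theorem~\ref{thm:lower}). This lower bound is conditional, and we do not close the gap between $k-5$ and $k+1$.

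The second question we answer for every number of counters. With two or more, a finitely generated group is counter-graph automatic if and only if its word problem is solvable (Theorem~\ref{thm:two}). Hence there is no computable time bound for the class, and it contains groups that are not graph automatic; the lack of such examples is noted in Section 2.4 of \cite{ET}. With one counter, or with blind counters, the word problem is in $\PS$ (Theorem~\ref{thm:pspace}), and one blind counter is enough to make it $\PS$-complete (Theorem~\ref{thm:hard}). For these classes, then, the hypothesis can be dropped if and only if $\PT=\PS$. The hard example is an HNN extension of an automatic group with $\PT$-complete word problem (Theorem~\ref{thm:P}). So even with no counters, polynomial time cannot be improved to logarithmic space unless the two coincide.

Later work on these groups includes counter-graph automatic structures for Thompson's group $F$ \cite{ETF,TY}, and the proof that the Baumslag-Solitar groups need no counters \cite{BK}. Berdinsky, Elder and Kruengthomya \cite{BEK} (see also \cite{KB}) compute normal forms in quadratic or polynomial time when multiplication is given by a suitable deterministic Turing machine. We know of no earlier improvement of the bound for counter automata. Lohrey \cite{Lohrey} constructed an automatic \emph{monoid} with $\PT$-complete word problem, and whether every automatic group has word problem in logarithmic space is recorded as open in \cite{DKL}. The hardness results closest to ours are those of W\"achter and Wei\ss\ \cite{WW} for the word problem of automaton groups, and of Bartholdi, Figelius, Lohrey and Wei\ss\ \cite{BFLW} for compressed word problems.

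Section~\ref{sec:defs} fixes notation. Section~\ref{sec:fast} gives the algorithm and Section~\ref{sec:lower} the limit on its exponent. Sections~\ref{sec:two} and~\ref{sec:one} treat normal forms that need not be quasigeodesic, and the examples are built in Section~\ref{sec:egs}.

\section{Background and Definitions}\label{sec:defs}

\subsection{Counter automata}
We use the conventions of \cite{ET}.

\begin{defn}[counter automaton]
A \emph{$k$-counter automaton} is a non-deterministic finite state automaton with $k$ integer counters, initially zero. A transition reads a letter or $\e$. It may test counters for being zero or nonzero, add constants to them, and reset them to zero. A run accepts if it ends in an accept state with all counters zero. We always require \emph{quasi-realtime}: the number of consecutive $\e$ transitions is bounded. The automaton is \emph{blind} if it has no tests or resets. The languages accepted form the class $\Sk_k$, or $\Ck_k$ in the blind case.
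\end{defn}

Clearly $\Ck_k\subseteq\Sk_k\subseteq\Sk_{k+1}$, and each class is closed under finite union.\footnote{We do not use the inclusions $\Sk_k\subseteq\Ck_{k+1}$ quoted in \cite{ET}. They fail for $k\geq2$: the language $L$ in the proof of Theorem~\ref{thm:two} is unary and not regular, so it lies in no $\Ck_l$.}

\subsection{$\mathcal C$-graph automatic groups}
The \emph{convolution} $\otimes(u,v)$ of $u,v\in\Lambda^*$ is the word of columns obtained by writing $u$ above $v$ and padding the shorter one on the right with a new symbol $\diamond$.

\begin{defn}[$\mathcal C$-graph automatic group; \cite{ET}]
Let $G$ have finite symmetric generating set $X$. A \emph{$\mathcal C$-graph automatic structure} is a language $L\subseteq\Lambda^*$, over a finite alphabet, with a bijection $u\mapsto\overline u$ onto $G$, such that $L$ and the \emph{multiplier languages}
\[L_x=\{\otimes(u,v)\mid u,v\in L,\ \overline v=\overline ux\}\qquad(x\in X)\]
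lie in $\mathcal C$. It is \emph{quasigeodesic} if $|u|\leq D(\|\overline u\|_X+1)$ for some constant $D$ and all $u\in L$, where $\|\cdot\|_X$ is word length.
\end{defn}

When $\mathcal C$ is the class of regular languages $G$ is \emph{graph automatic}. It is \emph{automatic} if in addition $\Lambda=X$ and the bijection is evaluation.

\subsection{Remarks on the model of computation}
Throughout, the group and its structure are fixed. The normal form $\mu$ of the identity is treated as a constant; as in \cite{ET}, it can be found from the normal form of any one given word. Times refer to a random access machine with words of logarithmic length. Standard facts on complexity, such as Savitch's theorem and the completeness of circuit evaluation for $\PT$ and of quantified Boolean formulas for $\PS$, can be found in \cite{AB}.

We use one fact about fast arithmetic. If $U,V\subseteq\Z^k$ each lie in a cube of side $O(\ell)$, with $\ell\leq N$, then the sumset $U+V$ can be computed in time $O(\ell^k\log N)$. Indeed Kronecker substitution reduces this to multiplying two integers of $O(\ell^k\log N)$ bits, which takes time linear in the number of bits on this model \cite{Sch}.

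\section{A faster algorithm to compute normal forms}\label{sec:fast}

The algorithm in \cite{ET} lists, letter by letter, all configurations a multiplier automaton can reach. Storing one incoming edge for each configuration would already give $O(n^{k+2})$. To do better we use that counters far from zero behave blindly for a long time, so that many steps can be taken with one sumset. A similar separation of interior from boundary is used for linear stencil computations in \cite{ACD}. First we remove resets, which make counters jump.

\begin{lem}\label{lem:reset}
Every language in $\Sk_k$ is accepted by a $k$-counter automaton without resets.
\end{lem}

\begin{proof}
Subdivide transitions so that each step performs at most one test, reset, or change by $\pm1$. The new automaton stores a value $c'$ in place of each counter $c$, and records in its state whether that counter is \emph{exact}, meaning $c'=c$, or \emph{lossy}.

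When a step takes an exact counter from $0$ to $\pm1$, the automaton may declare it lossy and record its sign. Tests and additions are applied to $c'$. After each simulated step a lossy $c'$ may also be moved up to two units towards zero. After every unit change a lossy $c'$ is tested to be nonzero, and the run dies if it is not. A reset is simulated only in two cases: the counter is exact and zero; or it is lossy and one unit step towards zero brings it to zero, whereupon it becomes exact.

While a counter is lossy, $c$ and $c'$ have the same sign and $1\leq|c'|\leq|c|$. So all tests are answered correctly, and every accepting run simulates an accepting run of the original automaton.

Conversely, take an accepting run of the original. On each maximal interval of times $[t_0,t_1]$ during which $c\neq0$ and which is ended by a reset, make the counter lossy with
\[|c'(t)|=\min\{|c(t)|,\ t_1-t+1\}.\]
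This equals $1$ at $t_0$ and at $t_1$. At each step its increment lies between $-1$ and the increment of $|c|$, so it is achieved by losing at most two units. Only boundedly many $\e$ transitions are added per step.
\end{proof}

\begin{prop}\label{prop:step}
Fix $k\geq1$ and a language $\mathcal R\in\Sk_k$ of convolutions. Given a word $u$ and a power of two $N>|u|$, one can find in time $O(N^k\log^2N)$ a word $v$ with $|v|<N$ and $\otimes(u,v)\in\mathcal R$, if there is one.
\end{prop}

\begin{proof}
Take an automaton for $\mathcal R$ without resets, with start state $q_0$, and add a new state $q_f$. Write $u\diamond^{N-|u|}=\kappa_1\dots\kappa_N$. A \emph{move at position $p$} is a path of $\e$ transitions followed by a transition reading a column with top entry $\kappa_p$. If $\kappa_p=\diamond$ we allow two further kinds of move: a path of $\e$ transitions to an accept state followed by a jump to $q_f$, and staying at $q_f$.

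A \emph{configuration} is a pair $(q,\mathbf c)$ of a state and a vector in $\Z^k$. It suffices to find a sequence of configurations from $(q_0,\mathbf 0)$ to $(q_f,\mathbf 0)$ joined by moves at positions $1,\dots,N$, since the bottom entries of these moves spell a suitable $v$.

There are boundedly many moves. Let $B$ exceed the total variation of any counter during any move, so reachable configurations have $\mathbf c\in[-BN,BN]^k$. Call a configuration \emph{$\ell$-far} if $|c_i|>B\ell$ for all $i$. No counter vanishes during $\ell$ moves from such a configuration. Hence the sequences of $\ell$ moves that can be executed from it are exactly those which never require a counter to be zero. Call these sequences \emph{free}.

\medskip\noindent\textbf{Step 1: tables.}
Halve $\{1,\dots,N\}$ repeatedly to obtain a binary tree of intervals. For an interval $I$ of length $\ell$, let $W_I(q,q')\subseteq[-B\ell,B\ell]^k$ be the set of counter displacements of free sequences from $q$ to $q'$ at the positions of $I$. If $I$ has halves $I_1,I_2$ then
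\begin{equation}\label{eq:W}
W_I(q,q')=\bigcup_{q''}\bigl(W_{I_1}(q,q'')+W_{I_2}(q'',q')\bigr).
\end{equation}
The tables for one length $\ell$ cost $O((N/\ell)\ell^k\log N)$, so all of them together cost $O(N^k\log^2N)$.

\medskip\noindent\textbf{Step 2: reachable configurations.}
Let $\Post_I(S)$ be the set of configurations reached from $S$ by moves at the positions of $I$. If $I$ has length $\ell=1$ we compute it directly. Otherwise let $S'$ be the set of $\ell$-far elements of $S$, and proceed as follows.
\begin{enumerate}
\item Sort $S'$ by state and by the cubes of the grid $\ell\Z^k$. Compute $\Post_I(S')$ by adding each nonempty part to the appropriate tables $W_I(q,q')$.
\item Compute $\Post_{I_2}(\Post_{I_1}(S\setminus S'))$ by two recursive calls.
\item Return the union, sorted and without repetitions.
\end{enumerate}
We start with $I=\{1,\dots,N\}$ and $S=\{(q_0,\mathbf 0)\}$, and store the input and output of every call. There is one call for each interval.

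Every configuration passed to a call of length $\ell$ has some $|c_i|\leq3B\ell$. This is clear for the first call. Any other has a parent of length $2\ell$, which passes on only configurations with some $|c_i|\leq2B\ell$, and the first half changes $c_i$ by at most $B\ell$.

The input of a call therefore meets $O((N/\ell)^{k-1})$ cubes of the grid, and its input and output have size $O(\ell N^{k-1})$. Apart from recursion, the call costs $O(\ell N^{k-1}\log N)$. There are $N/\ell$ calls of length $\ell$ and $1+\log_2N$ lengths, so the total is $O(N^k\log^2N)$.

\medskip\noindent\textbf{Step 3: recovering the run.}
If $(q_f,\mathbf 0)$ is in the final output, trace it backwards. Suppose we are given $(q',\mathbf c')$ in the output of the call for $I$. If $\ell=1$, scan the input for a predecessor. If $\ell>1$ and $(q',\mathbf c')$ is in the output of the call for $I_2$, trace it through $I_2$ and then trace the result through $I_1$.

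Otherwise scan $S'$ for $(q,\mathbf c)$ with $\mathbf c'-\mathbf c\in W_I(q,q')$. Split this displacement according to \eqref{eq:W} by scanning the tables for $I_1$, and continue splitting down to single moves. The resulting free sequence can be executed from $(q,\mathbf c)$, which is $\ell$-far.

Each interval is handled once, at cost $O(\ell N^{k-1}\log N)$, so the same total bound holds.
\end{proof}

\begin{thm}\label{thm:fast}
Let $k\geq1$, and let $(G,X)$ have a quasigeodesic $\Sk_k$-graph automatic structure. Then the normal form of a word $x_1\dots x_n\in X^*$ can be computed, and the word problem solved, in time $O(n^{k+1}\log^2n)$.
\end{thm}

\begin{proof}
Let $u_i$ be the normal form of $x_1\dots x_i$, so $u_0=\mu$, and let $N$ be the least power of two exceeding $D(n+1)$. Then $|u_i|<N$, and $u_i$ is the only word with $\otimes(u_{i-1},u_i)\in L_{x_i}$. Apply Proposition~\ref{prop:step} $n$ times. The input is trivial exactly when $u_n=\mu$.
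\end{proof}

\section{How far the exponent can be lowered}\label{sec:lower}

Each letter of a quasigeodesic normal form can be computed in non-deterministic time $O(n^2)$, whatever the value of $k$, by guessing $u_1,\dots,u_n$ and the accepting runs. If $\PT=\mathrm{NP}$, one exponent therefore works for all $k$. So a proof that the exponent grows with $k$ must either use a hypothesis or separate $\PT$ from $\mathrm{NP}$.

\begin{defn}[checkable in place]
A language $K\subseteq\{0,1\}^*$ is \emph{checkable in place} if there is a non-deterministic Turing machine with the following properties. Its only tape is the $m$ binary cells holding the input, between end markers. Every branch halts in polynomial time. At least one branch answers whether the input is in $K$, and no branch answers wrongly.
\end{defn}

Exhaustive search through the configurations decides such a language in time $2^mm^{O(1)}$.

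\begin{thm}\label{thm:lower}
Let $k\geq6$. Suppose that for every quasigeodesic $\Sk_k$-graph automatic structure normal forms can be computed in time $O(n^e)$. Then every language that is checkable in place can be decided in time $2^{em/(k-5)}m^{O(1)}$.
\end{thm}

\begin{proof}
Let $K$ be checkable in place and put $j=k-5$. Positive integers $i_1,\dots,i_j$ encode the word $y$ obtained by concatenating their binary expansions with the leading $1$'s removed. Put $m=|y|$ and $s=i_1+\dots+i_j$.

The machine for $K$ can be simulated on $y$ with $j+2$ counters. Each piece of the tape is a stack of bits held in one counter. One more counter holds the rest of the piece being scanned, and another is used for doubling and halving. All values are $O(s)$, so for suitable integer constants $C$ and $d\geq2$ every branch halts within $B=Cs(m+1)^d$ counter steps. With three further counters, holding $m+1$, a partial product and a temporary value, a deterministic program computes $B$ in $O(B)$ steps and restores $i_1,\dots,i_j$.

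For $\mathbf x=(i_1,\dots,i_j,T,T')\in\Z^{j+2}$ put $u(\mathbf x)=a_1^{i_1}\dots a_j^{i_j}b^Tc^{T'}$. Define $\chi(\mathbf x)\in\Z/2$ to be $1$ exactly when all of the following hold:
\begin{itemize}
\item the coordinates are positive and have even sum;
\item the deterministic program finishes within $T$ steps, and $T'\geq B$;
\item $y\in K$.
\end{itemize}
A $k$-counter automaton can read $u(\mathbf x)$ so that some run produces a value and every value produced is $\chi(\mathbf x)$. It loads $i_1,\dots,i_j$ and performs one step of the deterministic program for each $b$. For each $c$ it performs one step of the simulation, idling once this halts, and decrements the counter holding $B$ until it is zero. If one of the first two conditions fails it produces $0$. Otherwise it produces the answer of the simulation, if there is one.

Give $(\mathbf x,\beta)\in\Z^{j+2}\times\Z/2$ the normal form $u(\mathbf x)$ followed by the bit $\beta+\chi(\mathbf x)$. This language is regular and quasigeodesic, and the multiplier for $\Z/2$ is regular. If $\mathbf x'$ differs from $\mathbf x$ by a given signed basis vector, the relation between $u(\mathbf x)$ and $u(\mathbf x')$ is regular, and the final bits must differ by $\chi(\mathbf x)+\chi(\mathbf x')$. Exactly one of the two vectors has even sum, and $\chi$ vanishes on the other. The multiplier automaton guesses which it is, checks the parity, computes $\chi$ on that row, and resets its counters. So this is an $\Sk_k$-graph automatic structure.

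Given $y$, cut it into $j$ pieces of length at most $\lceil m/j\rceil$, and choose $T,T'=O(B)$ satisfying the first two conditions. The word $u(\mathbf x)$ has length $2^{m/j}m^{O(1)}$, and the last bit of its normal form says whether $y\in K$.
\end{proof}

Thus if no fixed $\delta>0$ allows all these languages to be decided in time $O(2^{(1-\delta)m})$, the best exponent lies between $k-5$ and $k+1$. This is a strong assumption. If just one such language needs exponential time, the exponent still grows linearly in $k$. Note that Theorem~\ref{thm:lower} concerns normal forms only, since the groups used are abelian.

\section{Two-counter-graph automatic groups}\label{sec:two}

From now on normal forms need not be quasigeodesic. The next proof uses Minsky's coding of registers by prime powers \cite{Minsky}. We time the simulation so that the number of letters read is determined by the current code. This lets a multiplier automaton do extra work and then fall back into step with the automaton for $L$.

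\begin{thm}\label{thm:two}
For a finitely generated group $G$ and $k\geq2$ the following are equivalent:
\begin{enumerate}
\item $G$ has solvable word problem;
\item $G$ is $\Sk_2$-graph automatic with a one-letter alphabet $\Lambda$;
\item $G$ is $\Sk_k$-graph automatic;
\item $G$ is deterministic context-sensitive-graph automatic.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Languages in $\Sk_k$ are accepted in non-deterministic logarithmic space, so (3) implies (4) by Savitch's theorem. Under (4) the multiplier languages are decidable, so successive normal forms can be found by search, giving (1).

Assume (1). We may suppose $G$ is infinite. List its elements $g_0,g_1,\dots$ computably and without repetition, and define computable permutations $\pi_x$ by $g_ix=g_{\pi_x(i)}$.

Take a deterministic register machine, with registers $r_1,\dots,r_h$ initially zero, which runs forever in stages $i=0,1,\dots$. Stage $i$ begins by emitting a signal \emph{tick}, and then emits, for each $x\in X$, exactly $\max\{\pi_x(i)-i,0\}$ signals $x$. Each step emits a signal, increments a register, or tests a register and decrements it if it is positive. Add a spare register $r_0$, which the machine ignores, and which we may increment, or decrement if positive, during any step.

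Choose distinct primes $p_0,\dots,p_h$ with product $\Pi$, and a prime $P>\Pi$. Encode the registers after $n$ steps by
\[\nu=P^n\,p_0^{r_0}\cdots p_h^{r_h}.\]
The residue of $\nu$ modulo $\Pi$ shows which registers are zero. Each step multiplies $\nu$ by one of finitely many reduced fractions $\alpha/\beta$, with $\alpha>\beta$ and $\beta\mid\nu$.

A two-counter automaton with $\nu$ in one counter and $0$ in the other simulates the step by repeating the following until the first counter is zero: subtract $\beta$ from the first, add $\alpha$ to the second, and read $\alpha-\beta$ letters. It tracks the second counter modulo $\Pi$ in its state, and then the counters exchange roles. This is quasi-realtime, and the number of letters read equals the increase in $\nu$. Starting from $\nu=1$, we obtain the following invariant: \emph{at the end of each step exactly $\nu-1$ letters have been read}.

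Let $\nu_i$ be the code just after the tick of stage $i$ when $r_0$ is never used. Give $g_i$ the normal form $u_i=1^{\nu_i-1}$. The language $L$ of these words is in $\Sk_2$: simulate the machine and, after any tick, reset the counters and accept.

Next consider $L_x^+=\{\otimes(u_i,u_j)\mid j=\pi_x(i)>i\}$. An automaton for it runs the simulation reading columns $\binom11$ until it completes a tick of its choice, say that of stage $i$. From then on it reads only columns $\binom{\diamond}{1}$. It increments $r_0$ at each signal $x$ of stage $i$, and rejects if there are none. At each later tick it decrements $r_0$. When $r_0$ returns to zero it resets its counters and accepts.

This happens at the tick of stage $j=\pi_x(i)$. At that moment $r_0=0$, and the step count and the other registers are the same as in the undisturbed run. Hence $\nu=\nu_j$, and by the invariant the word read is $\otimes(u_i,u_j)$. So $L_x^+\in\Sk_2$.

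If $x\neq1$ in $G$, then $L_x$ is the union of $L_x^+$ and the language obtained from $L_{x^{-1}}^+$ by exchanging rows. If $x=1$, it is a copy of $L$. This proves (2).
\end{proof}

With the quasigeodesic hypothesis, condition (4) instead describes the groups with word problem in deterministic linear space (\cite{ET}, Section 4).

\section{One counter or blind counters imply polynomial space}\label{sec:one}

A subset of $\mathbb N^d$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. Such sets are closed under intersection and under images by linear maps with non-negative integer coefficients. By Parikh's theorem \cite{Parikh}, the vectors of letter counts of the words in a context-free language form a semilinear set.

\begin{lem}\label{lem:exp}
In an $\Sk_1$- or $\Ck_k$-graph automatic structure there is a constant $C$ such that $|v|\leq C(|u|+1)$ whenever $\otimes(u,v)\in L_x$ and $x\in X$.
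\end{lem}

\begin{proof}
The set $E=\{(|u|,|v|)\mid\otimes(u,v)\in L_x\}$ is semilinear. For $\Sk_1$ this holds because a pushdown automaton can simulate one counter. For $\Ck_k$, apply Parikh's theorem to the regular language of transition sequences from the start state to an accept state, and impose the linear equations saying that the counters end at zero.

Since $u$ determines $v$, only finitely many points of $E$ have a given first coordinate. So none of the monoids describing $E$ has a generator $(0,p)$ with $p>0$, and the bound follows.
\end{proof}

\begin{thm}\label{thm:pspace}
A finitely generated group that is $\Sk_1$-graph automatic, or $\Ck_k$-graph automatic for some $k$, has word problem in $\PS$.
\end{thm}

\begin{proof}
The word $x_1\dots x_n$ is trivial if and only if there are words $u_0,\dots,u_n$ with $u_0=u_n=\mu$ and $\otimes(u_{i-1},u_i)\in L_{x_i}$ for all $i$. By Lemma~\ref{lem:exp} these have length $2^{O(n)}$. Guess them simultaneously, one position at a time, and run the $n$ multiplier automata in parallel, storing only the current letters, states and counters. Each counter needs $O(n)$ bits. This uses non-deterministic space $O(n^2)$, and Savitch's theorem applies.
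\end{proof}

\begin{cor}
There is a finitely presented $\Sk_2$-graph automatic group that is not graph automatic, not $\Sk_1$-graph automatic, and not $\Ck_k$-graph automatic for any $k$.
\end{cor}

\begin{proof}
Let $K\subseteq\mathbb N$ be decidable but, written in unary, not in $\PS$. The amalgam of free groups $\langle a,b,c,d\mid a^iba^{-i}=c^idc^{-i},\ i\in K\rangle$ has solvable word problem, and the displayed relation holds exactly for $i\in K$. Every finitely generated group with solvable word problem embeds in a finitely presented one \cite{Clapham}. Apply Theorems~\ref{thm:two} and~\ref{thm:pspace} to such an overgroup.
\end{proof}

\section{Examples}\label{sec:egs}

We now show that Theorem~\ref{thm:pspace} is sharp. We build an automatic group in which moving a word past $a^N$ runs a program on bit vectors, and then distort $a$ so that $N$ can be exponentially large. The power of bit-vector programs goes back to Pratt and Stockmeyer \cite{PS}. The difficulty here is that each relation must be reversible in all four directions, so information can be neither erased nor simply shifted.

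\subsection{An automatic group with P-complete word problem}

We use the following standard fact about complete square complexes and bireversible automata \cite{Wise,GM}. Suppose a group has generators $A\sqcup\Sigma$ and relations $\alpha\sigma=\sigma'\alpha'$, with $\alpha,\alpha'\in A$ and $\sigma,\sigma'\in\Sigma$. Suppose each of the pairs $(\alpha,\sigma)$, $(\alpha,\sigma')$, $(\alpha',\sigma)$, $(\alpha',\sigma')$ takes every value in $A\times\Sigma$ in exactly one relation. Then the Cayley complex is a product of two trees, and each element is uniquely $f\omega$, with $f$ a reduced word over $A^{\pm1}$ and $\omega$ a reduced word over $\Sigma^{\pm1}$.

This normal form is an automatic structure. Multiplication by $\Sigma^{\pm1}$ adds or removes a last letter. For $\alpha\in A^{\pm1}$, a row of squares gives $\omega\alpha=\alpha'\omega'$ with $\omega'$ reduced and $|\omega'|=|\omega|$. A finite automaton can guess $\alpha'$ and check this row, allowing for the shift by one letter caused by replacing $f$ with the reduced form of $f\alpha'$.

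Let $\Sigma=\F_2^7$, and call the coordinates the \emph{tracks} $D,E_1,E_2,M_1,M_2,Y,Z$. Let $a\in\Sigma$ be the zero vector. An \emph{instruction} $\tau=(i,\phi,\psi)$ consists of a target track $i$ and functions $\phi\colon\Sigma\to\F_2$ and $\psi\colon\F_2\times\Sigma\to\F_2$, neither of which depends on track $i$. Let $A$ consist of two letters $\tau_0,\tau_1$ for each of the finitely many instructions. Define $\Gamma$ to have generators $A\sqcup\Sigma$ and relations
\[\tau_q\,\sigma=\sigma'\,\tau_{q'},\qquad\text{where}\quad q'=q+\phi(\sigma),\quad\sigma'=\sigma+\psi(q,\sigma)\mathbf e_i.\]
Here $\mathbf e_i$ is the $i$th basis vector and the sums are taken in $\F_2$ and $\F_2^7$. Since $\phi(\sigma')=\phi(\sigma)$ and $\psi(q,\sigma')=\psi(q,\sigma)$, any choice of one of $q,q'$ and one of $\sigma,\sigma'$ determines exactly one relation for $\tau$. So the fact above applies, and $\Gamma$ is automatic.

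Regard a positive word $\omega=\sigma_0\dots\sigma_{N-1}$ as seven sequences of bits. Arithmetic on sequences is pointwise and modulo $2$. Write $(\Delta y)(p)=\sum_{p'<p}y(p')$, and call $\sum_py(p)$ the \emph{total} of $y$. The relations give
\[\tau_0\,\omega=\omega'\,\tau_b,\]
where $b$ is the total of the sequence $\phi(\sigma_p)$, and $\omega'$ is obtained by adding $\psi\bigl(\sum_{p'<p}\phi(\sigma_{p'}),\sigma_p\bigr)$ to track $i$ at each position $p$. We say the instruction runs \emph{cleanly} on $\omega$ if $b=0$. For instance, taking $\phi=0$ we can cleanly add to any track a pointwise function of the others.

\begin{lem}\label{lem:mark}
Let $m$ be a power of two and $J\subseteq\{0,\dots,m-1\}$. There is a list of instructions, computable in space $O(\log m)$, with the following effect on any positive word whose length is a multiple of $2m$ and whose tracks $Y,Z$ are zero. All instructions run cleanly, the indicator of $\{p\mid p\bmod m\in J\}$ is added to $M_1$ (or, if we prefer, $M_2$), and the other tracks end unchanged.
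\end{lem}

\begin{proof}
Define sequences by $y_{-1}=0$, $y_0=1$ and $y_{l+1}=\Delta y_l+y_{l-1}$. We have $(\Delta^l1)(p)=\binom pl$, and by Lucas' theorem this has period $m$ modulo $2$ for $l<m$. Hence $y_0,\dots,y_{m-1}$ have period $m$, and so total zero.

Add $1$ to $Y$, and then alternately add $\Delta Y$ to $Z$ and $\Delta Z$ to $Y$. This cleanly produces $y_0,\dots,y_{m-1}$ in turn, and as each appears we may add it to $M_1$. Repeating the instructions on $Y$ and $Z$ in reverse order cleanly returns these tracks to zero.

It remains to write the indicator as a combination of the $y_l$. Modulo $2$, for $0\leq j,l<m$,
\[[\,p\equiv j\bmod m\,]=\sum_{l'=j}^{m-1}\binom{l'}j\binom p{l'},\qquad\binom pl=\sum_{0\leq h\leq l/2}\binom{l+1}h\,y_{l-2h}(p).\]
The first identity is binomial inversion together with periodicity. The second follows by induction from $\Delta y_l=y_{l+1}+y_{l-1}$ and the evenness of $\binom{2h}h$ for $h\geq1$. By Lucas' theorem the coefficients are computable in space $O(\log m)$.
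\end{proof}

We refer to this as \emph{marking} $J$. Marking the same set again removes the marks.

\begin{defn}[vector program]
Let $R$ be even. A \emph{vector program} of width $R$ is a list of rules defining $v_0,\dots,v_{s-1}\in\F_2^R$, in which each $v_j$ is either
\begin{enumerate}
\item[(a)] a pointwise Boolean function $\Phi$ of at most two earlier vectors, or
\item[(b)] $\Delta v_i$, for an earlier vector $v_i$ of total zero.
\end{enumerate}
Its \emph{value} is the total of $v_{s-1}$.
\end{defn}

\begin{prop}\label{prop:sim}
From the rules of a vector program one can compute in logarithmic space a power of two $m=O(s)$ and a word $f$ over $A^{\pm1}$ such that $f$ commutes with $a^{mR}$ in $\Gamma$ if and only if the program has value $0$.
\end{prop}

\begin{proof}
Let $m$ be the least power of two with $m\geq2s$, and let $N=mR$. Position $m\rho+j$, with $0\leq j<m$, is \emph{offset $j$ of cell $\rho$}. Put $j^*=m-1-j$. We store each vector twice, at nested pairs of offsets.

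Starting from $a^N$, we run clean instructions in stages $j=0,\dots,s-1$, so that before stage $j$:
\begin{itemize}
\item for $i<j$, track $D$ holds $v_i(\rho)$ at offsets $i$ and $i^*$ of cell $\rho$;
\item tracks $D,E_1,E_2$ vanish at all offsets from $j$ to $j^*$;
\item the other four tracks are zero.
\end{itemize}
Let $\theta_h$ be the instruction with target $E_h$, $\phi=DM_1$ and $\psi=qM_2$. It adds $M_2\cdot\Delta(DM_1)$ to $E_h$. Stage $j$ begins by marking $\{j,j^*\}$ on $M_2$ and ends by removing these marks.

In case (a), let $v_i$ be the $h$th argument of $\Phi$. Mark $\{i,i^*\}$ on $M_1$, run $\theta_h$, and unmark $M_1$. Each cell contributes $v_i(\rho)$ twice to $DM_1$, so $\theta_h$ runs cleanly. Since $i<j<j^*<i^*$, it writes $v_i(\rho)$ on $E_h$ at offsets $j$ and $j^*$ of cell $\rho$. Having done this for each argument, add $M_2\,\Phi(E_1,E_2)$ to $D$.

In case (b), mark only $\{i^*\}$ on $M_1$, run $\theta_1$, and unmark $M_1$. This is clean because $v_i$ has total zero. Since $j,j^*<i^*$, it writes $\sum_{\rho'<\rho}v_i(\rho')$ on $E_1$ at offsets $j$ and $j^*$ of cell $\rho$. Now add $M_2E_1$ to $D$. In both cases the three conditions hold for the next stage.

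Finally mark $\{s-1\}$ on $M_1$, and let $\omega$ be the resulting word. Let $g$ be the product, from right to left, of the letters $\tau_0$ of all the instructions run. They all ran cleanly, so $ga^N=\omega g$.

Let $\eta$ be the instruction with target $E_1$, $\phi=DM_1$ and $\psi=0$. Then $\eta_0\omega=\omega\eta_b$, where $b$ is the value of the program. For $f=g^{-1}\eta_0g$ we obtain
\[fa^N=g^{-1}\eta_0\,\omega g=g^{-1}\omega\,\eta_bg=a^Ng^{-1}\eta_bg.\]
As $\eta_0\neq\eta_1$ in $\Gamma$, this equals $a^Nf$ exactly when $b=0$. The word $f$ does not depend on $R$, and is computable in logarithmic space by Lemma~\ref{lem:mark}.
\end{proof}

\begin{thm}\label{thm:P}
The group $\Gamma$ is automatic, acts freely and cocompactly on a product of two trees, and has $\PT$-complete word problem under logarithmic space reductions.
\end{thm}

\begin{proof}
Automatic groups have word problem in $\PT$ (\cite{Ep}, Theorem 2.3.10), so only hardness remains. Given a Boolean circuit with constant inputs, take $R=2$ and evaluate its gates as constant vectors by rule (a). Multiply the output by $\Delta1=(0,1)$. The value of this program is the output of the circuit, so $[f,a^{2m}]=1$ exactly when the circuit outputs $0$.
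\end{proof}

\subsection{A one-counter-graph automatic group with PSPACE-complete word problem}

Wide vector programs can evaluate quantifiers. As in Barrington's use of commutators \cite{Bar}, each operand is presented twice, so that the second copy cancels the effect of the first.

\begin{lem}\label{lem:qbf}
From a closed formula $Q_{n-1}x_{n-1}\dots Q_0x_0\,\Theta(x_0,\dots,x_{n-1})$, with $n\geq1$ and $\Theta$ quantifier-free, one can compute in polynomial time a vector program of width $4^n$ whose value is the truth value of the formula.
\end{lem}

\begin{proof}
Put $c_0=1$, and for $0\leq i<2n$ put $\beta_i=\Delta c_i$ and $c_{i+1}=c_i\beta_i$. By induction $c_i$ is the indicator of $\rho\equiv-1\pmod{2^i}$, and $\beta_i(\rho)$ is the $i$th binary digit of $\rho$. For $i<2n$ the vector $c_i$ has $2^{2n-i}$ ones, so rule (b) applies.

Compute $w_0=\Theta(\beta_0,\beta_2,\dots,\beta_{2n-2})$ by rule (a). An \emph{$i$-block} is an interval of $4^i$ indices starting at a multiple of $4^i$. We construct vectors $w_i$ whose sum over each $i$-block is the truth value of $Q_{i-1}x_{i-1}\dots Q_0x_0\,\Theta$, with $x_h=\beta_{2h}$ for $h\geq i$.

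An $(i+1)$-block consists of four $i$-blocks, on which $(\beta_{2i+1},\beta_{2i})$ is $00,01,10,11$. The sums of $w_i$ over them are $l,r,l,r$, where $l$ and $r$ are the truth values for $x_i=0$ and $x_i=1$. So $(1+\beta_{2i})w_i$ sums to zero over each $(i+1)$-block, and we may form
\[d_i=\Delta\bigl((1+\beta_{2i})w_i\bigr).\]
This vector equals $l$ throughout the second $i$-block and $0$ throughout the fourth. Hence over the $(i+1)$-block, $\beta_{2i}d_iw_i$ sums to $lr$, while $(1+\beta_{2i+1})w_i$ sums to $l+r$. Put
\[w_{i+1}=\begin{cases}\beta_{2i}d_iw_i&\text{if }Q_i=\forall,\\ \beta_{2i}d_iw_i+(1+\beta_{2i+1})w_i&\text{if }Q_i=\exists.\end{cases}\]
The total of $w_n$ is the truth value of the formula.
\end{proof}

\begin{thm}\label{thm:hard}
The finitely presented group $G=\langle\Gamma,t\mid t^{-1}at=a^2\rangle$ is $\Ck_1$-graph automatic, with a regular normal form over its generators. Its word problem is $\PS$-complete.
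\end{thm}

\begin{proof}
The element $a$ has infinite order, so $G$ is an HNN extension of $\Gamma$. The normal forms of $\Gamma$ that do not end in $a^{\pm1}$ represent the left cosets of $\langle a\rangle$. The same words followed by $a^0$ or $a^1$ represent the left cosets of $\langle a^2\rangle$.

By the normal form theorem for HNN extensions (\cite{LS}, Chapter IV), each element of $G$ is uniquely
\[\gamma_0t^{\e_1}\gamma_1\dots t^{\e_r}\gamma_r,\qquad\e_i=\pm1,\]
where the $\gamma_i$ are normal forms of $\Gamma$, a factor preceding $t$ is a representative for $\langle a\rangle$, a factor preceding $t^{-1}$ is a representative for $\langle a^2\rangle$, and there is no subword $tt^{-1}$ or $t^{-1}t$. These words form a regular language $L$.

Multiplication by a generator of $\Gamma$ changes only $\gamma_r$, so its multiplier language is regular. For $t$, write $u\in L$ as $pa^j$, with $p$ not ending in $a^{\pm1}$. The normal form of $ut$ is
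\[\begin{cases}p\,t\,a^{2j}&\text{if $p$ does not end in }t^{-1},\\
p'a^{\delta+2j}&\text{if }p=p'a^\delta t^{-1},\ \delta\in\{0,1\},\ p'\text{ not ending in }a^{\pm1}.\end{cases}\]
A finite automaton checks that both rows are in $L$, share the prefix $p$ or $p'$, and have the stated shape. One blind counter checks the single linear equation between the final exponents. Exchanging rows gives $L_{t^{-1}}$. So $G$ is $\Ck_1$-graph automatic, and its word problem is in $\PS$ by Theorem~\ref{thm:pspace}.

Given a quantified Boolean formula with $n$ variables, apply Lemma~\ref{lem:qbf} and Proposition~\ref{prop:sim} to obtain $f$ and $m$ in polynomial time. Write $m4^n=2^h$, so that $a^{m4^n}=t^{-h}at^h$. Since $\Gamma$ embeds in $G$, the word $[f,t^{-h}at^h]$ is trivial in $G$ exactly when the formula is false. It has polynomial length, so the word problem is $\PS$-hard.
\end{proof}

\begin{cor}
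Let $\mathcal C$ be $\Sk_1$, or $\Ck_k$ for some $k\geq1$. Every finitely generated $\mathcal C$-graph automatic group has word problem in $\PT$ if and only if $\PT=\PS$.
\end{cor}

\begin{proof}
Since $\Ck_1\subseteq\mathcal C$, this follows from Theorems~\ref{thm:pspace} and~\ref{thm:hard}.
\end{proof}

In particular $G$ is not graph automatic, and has no quasigeodesic counter-graph automatic structure, unless $\PT=\PS$. We do not know whether some group with a quasigeodesic counter-graph automatic structure fails to be graph automatic.

\end{document}
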